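# Narrow escape in three dimensions from one energy identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singer, Schuss, Holcman and Eisenberg gave the leading term of the mean escape time through a small elliptical window, and a logarithmic second term for the ball. We prove both results at once, for a general domain and uniformly in the eccentricity, with the known correction of a factor $1/\pi$ in the second term. The proof compares the escape time with one explicit function in the energy norm. It uses no Neumann function of the domain, no dual series and no inversion of an integral operator.

## 1. The result

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz domain of volume $V$. Write $x=(x',x_3)$. Suppose that near the boundary point $0$ the domain is $\{x_3>f(x')\}$, where
$$f\in C^3,\qquad f(0)=0,\qquad \nabla f(0)=0 .$$
The mean curvature at $0$ is $H=\frac12\Delta f(0)$. For a ball of radius $R$ it equals $1/R$.

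For small $0<b\le a$, the elliptical window is
$$\Gamma=\{(z,f(z)):z\in E\},\qquad E=\Big\{z\in\mathbb R^2:\ \frac{z_1^2}{a^2}+\frac{z_2^2}{b^2}<1\Big\}.$$
Its axes need not be principal directions of the boundary. Put
$$e=\sqrt{1-b^2/a^2},\qquad K=K(e)=\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-e^2\sin^2\theta}}\ \ge\ \frac\pi2 .$$

A Brownian particle with diffusion coefficient $D$ is absorbed on $\Gamma$ and reflected on the rest of $\partial\Omega$. As in [1], its mean escape time $v(x)$ from $x$ is the solution of
$$-D\Delta v=1\ \text{ in }\Omega,\qquad v=0\ \text{ on }\Gamma,\qquad \partial_nv=0\ \text{ on }\partial\Omega\setminus\Gamma .$$
Precisely, $v$ is the unique function in $H^1(\Omega)$ that vanishes on $\Gamma$ and satisfies
$$D\int_\Omega\nabla v\cdot\nabla\phi=\int_\Omega\phi\qquad\text{for all }\phi\in H^1(\Omega)\text{ vanishing on }\Gamma. \tag{1}$$
A bar denotes the volume average. Thus $\bar v$ is the mean escape time from a uniformly distributed starting point.

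**Theorem.** *Let*
$$T=\frac VD\left(\frac{K(e)}{2\pi a}+\frac H{4\pi}\log\frac1a\right).$$
*There are constants $a_0,C>0$, independent of $a$, $b$ and $D$, such that for $0<b\le a\le a_0$,*
$$|\bar v-T|\le \frac{C}{D}\,K(e), \tag{2}$$
$$|v(x)-T|\le\frac CD\Big(K(e)+\frac1{|x|}\Big)\qquad\text{for all }x\in\Omega\text{ with }|x|\ge8a. \tag{3}$$

The two main results of [1] follow.

**Corollary.**

*(A) Uniformly in $0\le e<1$,*
$$\bar v=\frac{V K(e)}{2\pi Da}\Big(1+O\big(a\log\tfrac1a\big)\Big).$$
*Moreover $v(x)\sim VK(e)/(2\pi Da)$ whenever $|x|/a\to\infty$. For a circular window this is $V/(4aD)$.*

*(B) Let $\Omega$ be a ball of radius $R$, and let $\Gamma$ be a cap of angular radius $a/R$. Then both $\bar v$ and the value of $v$ at the centre equal*
$$\frac V{4aD}\left[1+\frac a{\pi R}\log\frac Ra+O\Big(\frac aR\Big)\right].$$

*Proof.* For (A), divide (2) and (3) by $VK/(2\pi Da)$ and use $K\ge\pi/2$. For (B), scale to $R=1$. Then $H=1$, $K=\pi/2$, and $E$ is a disc of radius $\sin a=a+O(a^3)$. ∎

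**A correction.** In [1], formula (B) is printed with $\frac aR\log\frac Ra$ in place of $\frac a{\pi R}\log\frac Ra$. The printed version is false, because of an arithmetic slip at the end of Section 3.2 there. With $\varepsilon=a/R$, a double integral is evaluated as $\frac1\pi\varepsilon^2\log\frac1\varepsilon+O(\varepsilon^2)$. It must then be multiplied by
$$\frac{\sqrt2}{\pi}\cdot\frac{\sqrt2\,\pi}{\varepsilon+\sin\varepsilon}=\frac1\varepsilon+O(\varepsilon),$$
but the next display drops the factor $1/\pi$. The coefficient in (B) agrees with the later literature [2, 3, 5, 9].

## 2. Previous work and what is new

The solution for a flat window goes back to Helmholtz and Rayleigh [10]. The paper [1] obtains the leading term by keeping only the singular part of the Neumann function in a boundary integral equation, without an error estimate. It treats the ball separately, by dual Legendre series, Abel inversion and a Fredholm equation. It also conjectures the relative error in (A).

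Singer, Schuss and Holcman [2] found the mean curvature term for general domains from the logarithmic boundary singularity of the Neumann function. Matched asymptotics give a third term for the ball (Cheviakov, Ward and Straube [3]) and for general domains and patches (Lindsay, Bernoff, Grebenkov, Hoskins and Ward [9]).

The closest rigorous results are these.

- Chen and Friedman [4] use expansions of the Green function. They prove $\bar v=V/(4aD)+O(\log\frac1a)$ for a circular window, and they justify the expansion for the ball.
- Nursultanov, Tzou and Tzou [5] treat geodesic ellipses of fixed eccentricity on smooth Riemannian three-manifolds. They obtain both terms of $T$ and also the constant term. Their proof expands the Neumann function by pseudodifferential calculus and then inverts an integral operator on the window.
- Felli, Noris and Ognibene [6] obtain the leading term for the related eigenvalue problem by a blow-up analysis of capacities.
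- Carillo, Lelièvre, Normand, Stoltz and Vaes [7] and Carillo [8] treat hemispherical holes and circular windows with a quasi-stationary starting point. They obtain the leading term with an error bound, using quasimodes that rest on a local expansion of the Neumann function.

**What is new here is the proof.** For fixed $e$ and a smooth domain the formula for $T$ is known, and we do not compute the constant term found in [5].

The cited derivations of the second term first determine the boundary singularity of the Neumann function or, in [1], solve dual series equations. We remove that step. The flat potential, carried over to the curved domain, already approximates $v$ with an error of bounded energy when $e$ is fixed. Expanding this energy gives both terms of $T$.

The estimate (2), the estimate at each fixed interior point, and all of (B) use only elementary integrals, the trace and Poincaré inequalities, and the mean value property. One textbook local estimate makes (3) uniform up to the reflecting boundary. At no extra cost, the bounds are uniform as the ellipse degenerates, and the boundary need be $C^3$ only near the window.

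The ingredients are classical. The identity in Step 4 below is Dirichlet's principle with its remainder, and Rayleigh [10] already estimated conductances by trial energies. Flattening the boundary and comparing with a half-space solution is also used in [6, 7]. Extracting mean curvature from the energy of a concentrated trial function is familiar from critical Neumann problems [11, 12].

## 3. The flat window

From now on $D=1$, since $Dv$ does not depend on $D$. The constants in $C$ and $O(\cdot)$ are independent of $a$ and $b$. We identify $\mathbb R^2$ with the boundary of $\mathbb R^3_+=\{y_3>0\}$, and write $B_r=\{|y|<r\}$.

Define
$$\sigma(z)=\frac1{2\pi ab}\Big(1-\frac{z_1^2}{a^2}-\frac{z_2^2}{b^2}\Big)^{-1/2},\qquad 
U(y)=\int_E\frac{\sigma(z)\,dz}{2\pi|y-z|},\qquad \rho=\frac K{2\pi a}.$$
Scaling $E$ to the unit disc shows that $\int_E\sigma=1$. The following facts are classical, and we include their proofs.

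**Lemma.**

*(a) $U=\rho$ on $E$.*

*(b) $\displaystyle\int_{\mathbb R^3_+}|\nabla U|^2=\rho$, and $\displaystyle\int_{\mathbb R^3_+}\nabla U\cdot\nabla\phi=\int_E\phi\,\sigma$ for all $\phi\in H^1(\mathbb R^3_+)$.*

*(c) The $L^2$ norm of $U$ on any fixed bounded set is $O(1)$. For $|y|\ge2a$,*
$$U(y)=O(|y|^{-1}),\qquad \nabla U(y)=-\frac y{2\pi|y|^3}+O(a|y|^{-3})=O(|y|^{-2}).$$

*Proof.* (a) Fix $y\in E$. Write $z=y+t(\cos\theta,\sin\theta)$ with $t\in\mathbb R$ and $0\le\theta<\pi$, so that $dz/|y-z|=dt\,d\theta$. If the chord in direction $\theta$ is $t_-<t<t_+$, then
$$1-\frac{z_1^2}{a^2}-\frac{z_2^2}{b^2}=\Big(\frac{\cos^2\theta}{a^2}+\frac{\sin^2\theta}{b^2}\Big)(t-t_-)(t_+-t).$$
The integral of $[(t-t_-)(t_+-t)]^{-1/2}$ over the chord is $\pi$, whatever its endpoints. Hence
$$2\pi U(y)=\frac12\int_0^\pi\frac{d\theta}{\sqrt{b^2\cos^2\theta+a^2\sin^2\theta}}=\frac Ka .$$

(b) For $z\in\mathbb R^2$ let $g_z(y)=1/(2\pi|y-z|)$. Green's formula gives
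$$\int_{\mathbb R^3_+}\nabla g_z\cdot\nabla\phi=\phi(z),$$
both for $\phi\in C_c^\infty(\mathbb R^3)$ and for $\phi=g_\zeta$ with $\zeta\ne z$.

Take $\phi=g_\zeta$ and integrate against $\sigma(z)\sigma(\zeta)$. This gives $\int_{\mathbb R^3_+}|\nabla U|^2=\int_EU\sigma=\rho$. Fubini's theorem applies because $\int|\nabla g_z||\nabla g_\zeta|=C/|z-\zeta|$ by scaling, and this is integrable against $\sigma(z)\sigma(\zeta)$ by (a).

For $\phi\in C_c^\infty(\mathbb R^3)$, integrating against $\sigma(z)$ gives the second identity. It extends by density, since the trace maps $H^1(\mathbb R^3_+)$ continuously into $L^4(\mathbb R^2)$ and $\sigma\in L^{4/3}(E)$.

(c) Each assertion holds for $g_z$, uniformly in $|z|\le a$. Average over $z$ against $\sigma$. ∎

By monotone convergence, $U(z,t)\to U(z,0)$ as $t\downarrow0$. So (a) also holds in the sense of traces.

## 4. Proof of the theorem

### Step 1. Flatten the boundary

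Multiplying $f$ by a cutoff at a small fixed scale, we may assume that $f\in C_c^3(\mathbb R^2)$ and $|\nabla f|\le1$. The shear
$$\Phi(y)=(y',\,y_3+f(y'))$$
is a volume-preserving diffeomorphism of $\mathbb R^3$. The domain $G=\Phi^{-1}(\Omega)$ coincides with $\mathbb R^3_+$ inside some fixed ball $B_{2\delta}$, with $\delta<1$. Take $a_0<\delta/2$.

In these coordinates the window is $E$, and the Dirichlet form is
$$Q(\phi,\psi)=\int_G(\nabla\phi-\partial_3\phi\,\nabla f)\cdot(\nabla\psi-\partial_3\psi\,\nabla f).$$
Here $\nabla f=(\partial_1f,\partial_2f,0)=O(|y|)$. The function $u=v\circ\Phi$ vanishes on $E$ and has $\bar u=\bar v$. Equation (1) becomes
$$Q(u,\phi)=V\bar\phi\qquad\text{for all }\phi\in H^1(G)\text{ vanishing on }E. \tag{4}$$
Poincaré's inequality on the fixed domain $\Omega$ gives
$$\|\phi-\bar\phi\|_{H^1(G)}^2\le C\,Q(\phi,\phi)\qquad\text{for all }\phi\in H^1(G). \tag{5}$$

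By the Lemma, $U\in H^1(G)$ and $\bar U=O(1)$. Splitting $G$ at $|y|=2a$, we also get
$$\int_G|y|^2|\nabla U|^2\le4a^2\rho+C\int_G|y|^{-2}\le CK. \tag{6}$$
This is why the flat potential needs no correction: $|y|^{-2}$ is locally integrable in three dimensions.

### Step 2. The flux of $U$

We claim that
$$Q(U,\phi)=\int_E\phi\,\sigma+O\big(\sqrt K\,\|\phi\|_{H^1(G)}\big)\qquad\text{for all }\phi\in H^1(G). \tag{7}$$

First, $Q(U,\phi)$ differs from $\int_G\nabla U\cdot\nabla\phi$ by at most $C\int_G|y||\nabla U||\nabla\phi|$. By (6) and Cauchy–Schwarz, this is at most $C\sqrt K\,\|\phi\|_{H^1(G)}$.

Next, fix $\chi\in C_c^\infty(B_{2\delta})$ with $\chi=1$ on $B_\delta$. Lemma (b) gives $\int_G\nabla U\cdot\nabla(\chi\phi)=\int_E\phi\,\sigma$. The remaining part $(1-\chi)\phi$ is supported in $|y|\ge\delta$, where $|\nabla U|\le C$. It therefore contributes $O(\|\phi\|_{H^1(G)})$. This proves (7).

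### Step 3. The energy of $U$

We claim that
$$Q(U,U)=\rho-\frac H{4\pi}\log\frac1a+O(K). \tag{8}$$

By definition,
$$Q(U,U)=\int_G|\nabla U|^2-2\int_G\partial_3U\;\nabla f\cdot\nabla U+\int_G|\nabla f|^2(\partial_3U)^2 .$$
The first integral is $\rho+O(1)$ by Lemma (b) and (c). The third is $O(K)$ by (6).

In the middle integral, the region $|y|<2a$ contributes $O(a\rho)=O(K)$, and the region $|y|>\delta$ contributes $O(1)$. Let $S$ be the Hessian of $f$ at $0$, so that $\nabla f=(Sy',0)+O(|y|^2)$. On the remaining half-shell, Lemma (c) gives
$$\partial_3U\;\nabla f\cdot\nabla U=\frac{y_3\,(y'\cdot Sy')}{4\pi^2|y|^6}+O\big(|y|^{-2}+a|y|^{-4}\big).$$
The error term integrates to $O(1)$. For the main term, write $y=r\omega$. On the upper unit hemisphere, $\omega_3\,d\omega$ projects to area measure on the unit disc. So the main term integrates to
$$\frac1{4\pi^2}\int_{2a}^\delta\frac{dr}r\int_{|z|<1}z\cdot Sz\,dz
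=\frac1{4\pi^2}\cdot\frac{\pi\operatorname{tr}S}4\,\log\frac\delta{2a}
=\frac H{8\pi}\log\frac1a+O(1).$$
This proves (8).

### Step 4. The energy identity

Put
$$w=V(\rho-U),\qquad h=u-w .$$
Both functions vanish on $E$, by Lemma (a). Since $Q$ annihilates constants, (4) gives
$$Q(h,h)=Q(u,h)-Q(w,h)=V\bar h+V\,Q(U,h-\bar h).$$
On $E$ we have $h-\bar h=-\bar h$, and $\sigma$ has mass one. So (7) and (5) give
$$Q(U,h-\bar h)=-\bar h+O\big(\sqrt{K\,Q(h,h)}\big).$$
The two terms in $\bar h$ cancel, leaving $Q(h,h)\le C\sqrt{K\,Q(h,h)}$. That is,
$$Q(h,h)\le CK. \tag{9}$$

Now expand the same quantity, using (4) with $\phi=u$ and with $\phi=w$:
$$Q(h,h)=Q(u,u)-2Q(u,w)+Q(w,w)=V\bar u-2V^2(\rho-\bar U)+V^2Q(U,U).$$
Solve for $\bar u$, and insert (8), (9) and $\bar U=O(1)$:
$$\bar v=\bar u=V\big(2\rho-Q(U,U)\big)+O(K)=V\Big(\rho+\frac H{4\pi}\log\frac1a\Big)+O(K).$$
This is (2).

### Step 5. Individual starting points

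By the definition of $h$, and by (5) and (9),
$$u-\bar u=(h-\bar h)-V(U-\bar U),\qquad \|h-\bar h\|_{H^1(G)}\le C\sqrt K. \tag{10}$$
With Lemma (c), this gives $\|v-\bar v\|_{L^2(\Omega)}\le C\sqrt K$.

*A fixed interior point.* Fix a ball $B(x,r)\subset\Omega$. The function $v+|\cdot-x|^2/6$ is harmonic, so $v(x)$ equals the average of $v$ over this ball plus $r^2/10$. Hence
$$|v(x)-\bar v|\le Cr^{-3/2}\sqrt K+r^2/10 .$$
Together with (2), this proves $v(x)=T+O(K)$ for each fixed $x\in\Omega$. In particular it covers the centre of the ball in (B).

*Uniformity up to the boundary.* We replace the mean value property by the standard local bound for a Lipschitz domain:

> There are $r_0,C>0$, depending only on $\Omega$, with the following property. Let $x\in\Omega$ and $0<r\le r_0$. Suppose $g\in H^1(\Omega)$ satisfies weakly $-\Delta g=1$ in $\Omega\cap B(x,r)$ and $\partial_ng=0$ on $\partial\Omega\cap B(x,r)$. Then
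> $$|g(x)|\le C\big(r^{-3/2}\|g\|_{L^2(\Omega\cap B(x,r))}+r^2\big).$$

This is [13, Theorem 8.17], applied near the boundary after flattening in a Lipschitz chart and reflecting evenly. It does not involve the window.

Let $|x|\ge8a$, and take $r=c|x|$ with $c=\min(\frac12,\ r_0/\operatorname{diam}\Omega)$. Since $|\Phi(y)|\le2|y|$, every $y\in\Phi^{-1}(B(x,r))$ satisfies $|y|\ge|x|/4\ge2a$. So the ball misses $\Gamma$, and $U\le C/|x|$ on its preimage.

By Hölder's inequality, the embedding $H^1\subset L^6$ and (10), the $L^2$ norm of $h-\bar h$ on $G\cap\Phi^{-1}(B(x,r))$ is at most $Cr\sqrt K$. Apply the local bound to $g=v-\bar v$ and use (10):
$$|v(x)-\bar v|\le C\Big(\sqrt{K/|x|}+\frac1{|x|}+1\Big)\le C\Big(K+\frac1{|x|}\Big).$$
With (2), this gives (3) and completes the proof. ∎

## 5. Other windows

**Other shapes.** The ellipse was used only to exhibit $\sigma$ and to prove Lemma (a). Let $E$ be any open subset of $\{|z|<a\}$. Suppose that a probability density $\sigma\in L^{4/3}(E)$ solves Helmholtz's equation
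$$\int_E\frac{\sigma(z)\,dz}{2\pi|y-z|}=\rho\qquad(y\in E)$$
for some constant $\rho$. Define $K=2\pi a\rho$. Then $K\ge\frac12$, because $|y-z|\le2a$ on $E$. The proof of the Theorem applies unchanged, with constants independent of $E$. This justifies the reduction in [1, Section 2] of such a window to Helmholtz's equation, and shows that the logarithmic term does not depend on the shape.

**Other meanings of "ellipse".** The escape time decreases when the window grows. To see this, let $\Gamma_1\subset\Gamma_2$ have escape times $v_1$ and $v_2$. Testing (1) with the negative part of $v_1$ shows that $v_1\ge0$. So $(v_2-v_1)^+$ vanishes on $\Gamma_2$ and is admissible in both equations. Subtracting the equations shows that its gradient is zero, whence $v_2\le v_1$.

Replacing $E$ by $(1\pm Ca)E$ changes $T$ by $O(K)$. Therefore (2), and (3) for $|x|\ge9a$, hold for small $a$ for every window whose projection lies between these two ellipses. For fixed $e$ this includes the geodesic ellipses of [5], since the exponential map followed by projection is a local diffeomorphism of the form $z\mapsto z+O(|z|^2)$.

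## References

1. A. Singer, Z. Schuss, D. Holcman, R. S. Eisenberg, *Narrow escape, Part I*, J. Stat. Phys. 122 (2006), 437–463. Formulas and section numbers refer to the arXiv version of December 2004.
2. A. Singer, Z. Schuss, D. Holcman, *Narrow escape and leakage of Brownian particles*, Phys. Rev. E 78 (2008), 051111.
3. A. F. Cheviakov, M. J. Ward, R. Straube, *An asymptotic analysis of the mean first passage time for narrow escape problems: Part II: The sphere*, Multiscale Model. Simul. 8 (2010), 836–870.
4. X. Chen, A. Friedman, *Asymptotic analysis for the narrow escape problem*, SIAM J. Math. Anal. 43 (2011), 2542–2563. Its results are quoted here as reported in [5, 7].
5. M. Nursultanov, L. Tzou, J. C. Tzou, *On the mean first arrival time of Brownian particles on Riemannian manifolds*, J. Math. Pures Appl. 150 (2021), 202–240; arXiv:2101.07958.
6. V. Felli, B. Noris, R. Ognibene, *Eigenvalues of the Laplacian with moving mixed boundary conditions: the case of disappearing Dirichlet region*, Calc. Var. Partial Differential Equations 60 (2021); arXiv:2001.07989.
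7. L. Carillo, T. Lelièvre, T. Normand, G. Stoltz, U. Vaes, *The narrow escape problem in arbitrary dimension*, arXiv:2608.02212 (2026).
8. L. Carillo, *Narrow escape problems beyond spherical holes: slits and tubes*, arXiv:2610.26514 (2026).
9. A. E. Lindsay, A. J. Bernoff, D. S. Grebenkov, J. G. Hoskins, M. J. Ward, *Asymptotic analysis of the narrow escape and Berg–Purcell problems on general three-dimensional domains with reactive boundary patches*, arXiv:2608.08626 (2026).
10. Lord Rayleigh, *The Theory of Sound*, Vol. 2, 2nd ed., Dover, 1945.
11. Adimurthi, G. Mancini, *The Neumann problem for elliptic equations with critical nonlinearity*, in: Nonlinear Analysis, Scuola Normale Superiore, Pisa, 1991, 9–25.
12. X.-J. Wang, *Neumann problems of semilinear elliptic equations involving critical Sobolev exponents*, J. Differential Equations 93 (1991), 283–310.
13. D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
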